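\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\Hs{\mathbb{H}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Ic{\mathcal{I}}
\def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Yc{\mathcal{Y}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
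\def\TV{\mathrm{TV}}
\DeclareMathOperator{\Div}{div}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Closed-Loop Nash Equilibria on Sparse Networks:\\ Characterization, Mean Field Limit, and Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $N$-player stochastic differential games with common noise in which each player interacts with her neighbours in a network and may react to the whole history of all the states. We ask how dense the network must be for closed-loop Nash equilibria to obey the mean field approximation. For smooth data on the torus, we prove that it is enough for the degrees to tend to infinity, however slowly.

Our main result holds for every time horizon and uses no monotonicity. On any $D$-regular graph, every closed-loop equilibrium solves the stochastic mean field game system of the graph up to a mean square error $C/D$, with $C$ independent of $N$ and of the graph. Weighted directed networks and approximate equilibria are also covered. The proof solves the characteristic equation of Djete and Martini along the neighbourhood of each player, in a space of random vectors which carry little information on the noises.

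We deduce that closed-loop equilibria are approximate open-loop equilibria. Under a semi-monotonicity condition, they converge to the usual mean field game at the mean square rate $1/D$. An example shows that this rate is optimal on every regular graph, so that diverging degrees are also necessary.
\end{abstract}

\vspace{3mm}
\noindent{\bf MSC2020.} 91A16, 91A43, 49N80, 60H30.

\section{Introduction}\label{sec:intro}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe large games in which everybody interacts with everybody else. In many models, however, a player is affected by a very small part of the population. Let $A=(a_{ij})$ be an $N\times N$ matrix with nonnegative entries, zero diagonal, and rows summing to one. Player $i$ controls
\begin{equation}\label{eq:state}
 \dd X^i_t=\alpha^i_t\,\dd t+\dd W^i_t+\sigma_\circ\,\dd W^\circ_t
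\end{equation}
and minimizes
\begin{equation}\label{eq:cost}
 J^i(\alpha)=\E\bigg[\int_0^T\Big(L(X^i_t,\alpha^i_t)+f\Big(X^i_t,\sum_ja_{ij}\delta_{X^j_t}\Big)\Big)\dd t+g\Big(X^i_T,\sum_ja_{ij}\delta_{X^j_T}\Big)\bigg].
\end{equation}
We measure the sparsity of the network by
\[
 \delta:=\max_i\sum_ja_{ij}^2 .
\]
If each player gives equal weights to her neighbours in a graph, then $1/\delta$ is the minimal degree. For uncontrolled particles, the condition $\delta\to0$ is enough for the mean field limit to hold; see Delattre, Giacomin and Lu\c{c}on \cite{DGL}. The question addressed here is whether the same is true for \emph{closed-loop} Nash equilibria. The difficulty is that the neighbours of player $i$ observe her and may all react to her moves. She could then have a large influence on her own environment, although each weight $a_{ij}$ is small.

\smallskip
On the complete graph, this difficulty was overcome by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} with the master equation, and by Lacker \cite{Lacker} and Lacker and Le Flem \cite{LLF} with compactness arguments. Both methods use the fact that all players face essentially the same empirical measure. For games on dense networks and their limit models we refer, among others, to Delarue \cite{Delarue}, Caines and Huang \cite{CH}, Bayraktar, Wu and Zhang \cite{BWZ}, and Djete \cite{Djete}.

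\smallskip
Two works are closest to ours. Lacker and Soret \cite{LS} solve a linear-quadratic game on transitive graphs, and find in this model that the mean field limit holds exactly when the degree diverges. Cirant, Jackson and Redaelli \cite{CJR} treat general costs on $\R^d$. Under semi-monotonicity conditions, they compare closed-loop, open-loop and distributed equilibria through dimension-free estimates on the Nash system, and they obtain the mean field limit on networks which are dense enough. To the best of our knowledge, for nonlinear games, the closed-loop problem with arbitrarily slowly diverging degrees has remained open.

\medskip
{\bf \large Our contribution}.
We solve this problem for smooth data on the torus, with the optimal rate. Our starting point is the work of Djete and Martini \cite{DM} on BSDEs on the Wasserstein space. They construct the gradient of a value function from a \emph{characteristic equation}, a fixed-point relation with Bismut weights written along a flow of measures. They then compare a finite-dimensional BSDE with this field evaluated along the particles. In \cite{DM} the field is a regular function of the measure, a property which is verified under smallness conditions.

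\smallskip
We write the characteristic equation along the \emph{actual} neighbourhood measure $m^i$ of player $i$. No feedback on the flow is left, so the equation can be solved on any time interval. It yields a random field $u^i$, a feedback $b^i$, and the law $\rho^i$ of a fictitious agent who uses $b^i$. If the average regret of the players is $\eps$, then Theorem \ref{thm:main} states that
\[
 \alpha^i\simeq b^i(\text{state of player }i),\qquad m^i\simeq\sum_ja_{ij}\rho^j,
\]
with a mean square error of order $\delta+\eps$ on average over $i$.

\smallskip
The main step is to show that $u^i$ reacts very little to the noise $W^i$. For this we introduce a norm on random vectors $(V^1,\dots,V^N)$ which measures how much information on the noises is needed to simulate them without bias. The vector of neighbourhood measures needs an information of order $N\delta$, whatever the strategies are. The norm is contracted by conditional expectations and grows at most linearly under smooth maps. The characteristic equation is built from these operations, hence $(u^1,\dots,u^N)$ also needs an information of order $N\delta$. Shared among $N$ noises, this leaves $\delta$ for each. We never differentiate the Nash system.

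\smallskip
Several ingredients come from elsewhere. That few players can be influential at once is the principle behind \cite{Lacker}, and behind Al-Najjar and Smorodinsky \cite{AS} in economics. That low complexity implies mean field behaviour is known for Gibbs measures; see Chatterjee and Dembo \cite{ChD} and Basak and Mukherjee \cite{BM}. Our composition estimate combines Maurey's sampling argument \cite{Pisier}, the allocation of samples in multilevel Monte Carlo methods \cite{Giles}, and a subsampling device of Nacu and Peres \cite{NP}. Mutual information is used to control a selection bias as in Russo and Zou \cite{RZ}.

\medskip
{\bf \large Consequences}.
The first consequence, in Section \ref{sec:open}, is that a closed-loop equilibrium is an open-loop equilibrium up to an average regret $C\delta$, on every network and without monotonicity.

\smallskip
The second, in Section \ref{sec:limit}, is the mean field limit. Under a semi-monotonicity condition of Lasry--Lions type, the states and controls are within mean square distance $C\delta$ of conditionally independent copies of the mean field game solution. No relation between $\delta$ and $N$ is required.

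\smallskip
The third, in Section \ref{sec:expander}, concerns expander graphs and arbitrary couplings: the empirical measure satisfies the fixed-point condition of the usual mean field game up to an explicit error. Finally, Section \ref{sec:sharp} gives a matching lower bound for the rate.

\medskip
{\bf \large Organization of the paper}.
Section \ref{sec:notion} defines the game and the characteristic fields. Section \ref{sec:main} states the main theorem, and Section \ref{sec:conseq} its consequences. All proofs are in Section \ref{sec:proofs}.

\medskip
{\bf \large Notations}.
$(i)$ We set $\T^d:=(\R/2\pi\mathbb Z)^d$ and write $\Pc(\T^d)$ for the probability measures on $\T^d$. The Sobolev space of order $s$ is $\Hs^s$, with norm $\|\cdot\|_s$. The real trigonometric orthonormal basis is $(e_n)_{n\in\mathbb Z^d}$, so that $|e_n|\le\sqrt2$ and $\|e_n\|_s=(1+|n|^2)^{s/2}$. For a signed measure $\mu$ we write $\pair{\varphi}{\mu}:=\int\varphi\,\dd\mu$ and $\|\mu\|_{\TV}:=\sup_{|\varphi|\le1}\pair{\varphi}{\mu}$. If $s>d/2$, then $\Hs^s$ is an algebra and $\|\mu\|_{-s}\le C\|\mu\|_\TV$.

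\smallskip
$(ii)$ The heat semigroup is $P_t:=e^{t\Delta/2}$. For $0<t\le T$,
\begin{equation}\label{eq:heat}
 \|P_t\varphi\|_{s+1}\le Ct^{-1/2}\|\varphi\|_s .
\end{equation}
We use Gronwall's lemma with the integrable kernel $|t-s|^{-1/2}$ without further comment.

\smallskip
$(iii)$ The Euclidean operator norm of $A$ is $\|A\|$. We have $\|A\|\ge1$, with equality if $A$ is doubly stochastic, and $1\le N\delta\le N$. The matrix with all entries $1/N$ is $\bar A$. For a family $\mu=(\mu^1,\dots,\mu^N)$ we set $(A\mu)^i:=\sum_ja_{ij}\mu^j$.

\section{The network game and its characteristic fields}\label{sec:notion}

This section gives a precise meaning to \eqref{eq:state}--\eqref{eq:cost} and defines the objects with which equilibria will be compared. We fix $d\ge1$, $T>0$ and $\sigma_\circ\in\R^{d\times d}$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
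$(i)$ The map $L:\T^d\times\R^d\to\R$ is smooth, $\nabla_xL$ is bounded, and $\nabla^2_{vv}L(x,v)\ge\lambda\,\mathrm I_d$ for some $\lambda>0$.

\smallskip
$(ii)$ For some integer $k\ge d+3$, the maps $m\mapsto f(\cdot,m)$ and $m\mapsto g(\cdot,m)$ are restrictions to $\Pc(\T^d)$ of $C^2$ maps from $\Hs^{-k}$ to $\Hs^{k+4}$, whose derivatives up to order two are bounded on bounded sets.
\end{assumption}

For instance, $(ii)$ holds for $f(x,m)=F\big(x,\int K(x,y)\,m(\dd y)\big)$ with $F$ and $K$ smooth. Unless otherwise stated, $C$ denotes a constant depending only on $(d,k,T,L,f,g)$. The Hamiltonian
\[
 H(x,p):=\max_{v\in\R^d}\{-v\cdot p-L(x,v)\}
\]
is smooth, $\nabla_xH$ is bounded, and the maximum is attained at $v=-\nabla_pH(x,p)$.

\medskip
We use the weak formulation. A probability space $(\Omega,\Fc,\P^0)$ carries independent $\T^d$-valued variables $X^1_0,\dots,X^N_0$, with arbitrary laws $\nu^1_0,\dots,\nu^N_0$, and independent $d$-dimensional Brownian motions $B^1,\dots,B^N,W^\circ$. Let $\F=(\Fc_t)$ be the completed filtration generated by all of them, and $\G$ the one generated by $W^\circ$. The states are $X^i_t:=X^i_0+B^i_t+\sigma_\circ W^\circ_t$. A \emph{closed-loop strategy} is a bounded $\F$-progressive $\R^d$-valued process, that is, a functional of the past of all the states and of the common noise. Its bound is arbitrary and never enters our estimates. A profile $\alpha=(\alpha^1,\dots,\alpha^N)$ defines $\P^\alpha$ by
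\[
 \frac{\dd\P^\alpha}{\dd\P^0}:=\exp\bigg(\sum_i\int_0^T\alpha^i_t\cdot\dd B^i_t-\frac12\sum_i\int_0^T|\alpha^i_t|^2\dd t\bigg).
\]
Under $\P^\alpha$, the processes $W^i:=B^i-\int_0^\cdot\alpha^i_t\,\dd t$ and $W^\circ$ are independent $\F$-Brownian motions, they have the martingale representation property, and \eqref{eq:state} holds. The cost $J^i(\alpha)$ is \eqref{eq:cost} computed under $\P^\alpha$.

\begin{definition}
The regret of player $i$ and the average regret of the profile $\alpha$ are
\[
 \eps_i:=J^i(\alpha)-\inf_\beta J^i(\alpha^{-i},\beta),\qquad \eps:=\frac1N\sum_i\eps_i,
\]
where $\beta$ ranges over closed-loop strategies. The profile is a closed-loop Nash equilibrium if $\eps=0$.
\end{definition}

The Markovian equilibria given by smooth solutions of the Nash system, see \cite{BF,CDLL}, are examples. From now on we fix a profile $\alpha$ and write $\E$ for the expectation under $\P^\alpha$.

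\medskip
It is convenient to move with the common noise. We set
\[
 z_t:=\sigma_\circ W^\circ_t,\qquad \xi^i_t:=X^i_t-z_t,\qquad m^i_t:=\sum_ja_{ij}\delta_{\xi^j_t},
\]
so that $\dd\xi^i_t=\alpha^i_t\dd t+\dd W^i_t$. In this frame the data are $L_t(x,v):=L(x+z_t,v)$, $H_t(x,p):=H(x+z_t,p)$, and
\[
 f_t(m):=f\big(\cdot+z_t,(\mathrm{Id}+z_t)_\#m\big),\qquad g_T(m):=g\big(\cdot+z_T,(\mathrm{Id}+z_T)_\#m\big).
\]
A \emph{flow} is a continuous $\F$-adapted $\Pc(\T^d)$-valued process. Given a flow $m$, we consider the equation
\begin{equation}\label{eq:char}
 u_t=\E\bigg[P_{T-t}\,g_T(m_T)+\int_t^TP_{s-t}\big(f_s(m_s)-H_s(\cdot,\nabla u_s)\big)\dd s\,\bigg|\,\Fc_t\bigg],\qquad t\in[0,T].
\end{equation}

\begin{proposition}\label{prop:char}
Equation \eqref{eq:char} has a unique bounded progressive $\Hs^{k+2}$-valued solution, and $\|u_t\|_{k+2}\le C$. Moreover $u_T=g_T(m_T)$, and there are square integrable $(\Hs^k)^d$-valued processes $Q^1,\dots,Q^N,Q^\circ$ such that, in $\Hs^k$,
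\begin{equation}\label{eq:bspde}
 \dd u_t=\Big(-\frac12\Delta u_t+H_t(\cdot,\nabla u_t)-f_t(m_t)\Big)\dd t+\sum_jQ^j_t\cdot\dd W^j_t+Q^\circ_t\cdot\dd W^\circ_t .
\end{equation}
\end{proposition}

\begin{definition}\label{def:response}
The characteristic field of the flow $m$ is $p:=\nabla u$, and its feedback is $b_t:=-\nabla_pH_t(\cdot,p_t)$. The response to $m$ from an initial law $\nu_0$ is the flow $\rho$ which solves, for each $\omega$,
\begin{equation}\label{eq:FP}
 \partial_t\rho_t=\frac12\Delta\rho_t-\Div(b_t\rho_t),\qquad\rho_0=\nu_0 .
\end{equation}
A mean field equilibrium is a $\G$-adapted flow which is its own response. A network mean field equilibrium is a family of $\G$-adapted flows $\nu=(\nu^1,\dots,\nu^N)$ such that each $\nu^i$ is the response to $(A\nu)^i$ from $\nu^i_0$.
\end{definition}

\begin{remark}
$(i)$ Let $\widehat W$ be a Brownian motion independent of $\Fc_T$. Differentiating \eqref{eq:char} gives
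\[
 p_t(x)=\E\bigg[g_T(m_T)(x+\widehat W_{T-t})\frac{\widehat W_{T-t}}{T-t}+\int_t^T\big(f_s(m_s)-H_s(\cdot,p_s)\big)(x+\widehat W_{s-t})\frac{\widehat W_{s-t}}{s-t}\,\dd s\,\bigg|\,\Fc_t\bigg].
\]
Up to sign conventions, this is the characteristic equation of {\rm\cite[Section 4.2]{DM}}, with a prescribed flow in place of the flow generated by $p$.

\smallskip
$(ii)$ If $m$ is $\G$-adapted, so is $u$, and it does not depend on $\alpha$. Equations \eqref{eq:bspde}--\eqref{eq:FP} with $m=\rho$ are then the usual mean field game system with common noise, written in the moving frame as in {\rm\cite{CDLL}}. A mean field equilibrium exists when $\sigma_\circ=0$ or when the couplings are monotone; see {\rm\cite{LL,CDLL,CD}}. If the initial laws are equal, $N$ copies of it form a network mean field equilibrium for every $A$.
\end{remark}

\section{Characterization of closed-loop equilibria}\label{sec:main}

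We apply the previous construction to the neighbourhood of each player. Let $u^i$ be the solution of \eqref{eq:char} for the flow $m^i$, and $Q^{ij}$ its integrand against $W^j$ in \eqref{eq:bspde}. Let $b^i$ be the feedback of $m^i$, and $\rho^i$ the response to $m^i$ from $\nu^i_0$. The quantity
\[
 s_i:=\E\int_0^T\|Q^{ii}_t\|_k^2\,\dd t
\]
measures the influence of player $i$ on her own environment.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $(d,k,T,L,f,g)$, such that the following holds for every $N\ge2$, every network $A$, all initial laws, and every profile $\alpha$ with average regret $\eps$. The influence of the players on their own environments satisfies
\begin{equation}\label{eq:main1}
 \frac1N\sum_is_i\le C\delta .
\end{equation}
The controls satisfy
\begin{equation}\label{eq:main2}
 \frac1N\sum_i\E\int_0^T\big|\alpha^i_t-b^i_t(\xi^i_t)\big|^2\dd t\le C(\delta+\eps),
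\end{equation}
and the neighbourhood measures satisfy the consistency estimate
\begin{equation}\label{eq:main3}
 \sup_{t\in[0,T]}\frac1N\sum_i\E\big\|m^i_t-(A\rho_t)^i\big\|_{-k}^2\le C\|A\|^2(\delta+\eps).
\end{equation}
\end{theorem}

\begin{remark}
$(i)$ For a Nash equilibrium on a $D$-regular graph, the three right-hand sides are $C/D$. The pairs $(u^i,\rho^i)$ solve \eqref{eq:bspde}--\eqref{eq:FP} exactly, and \eqref{eq:main3} closes the system. They are adapted to $\F$ and need not be adapted to $\G$. This is expected without uniqueness, as for the weak equilibria of {\rm\cite{Lacker}}.

\smallskip
$(ii)$ It\^o's isometry gives $\sum_j\E\int_0^T\|Q^{ij}_t\|_k^2\dd t\le C$ for each $i$. If all the $u^i$ were equal, as is nearly the case on the complete graph, this would imply \eqref{eq:main1}. On a general network it does not make the diagonal terms small. Note that \eqref{eq:main1} holds for every profile, whether or not it is an equilibrium.

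\smallskip
$(iii)$ A small proportion of players may have few neighbours. Let $\bar\delta:=N^{-1}\sum_{i,j}a_{ij}^2$, and replace each row with $\sum_ja_{ij}^2>\bar\delta^{1/2}$ by uniform weights on the other players. At most $N\bar\delta^{1/2}$ rows change. Since $f$ and $g$ are bounded, the average regret increases by at most $C\bar\delta^{1/2}$. The new network has $\delta\le\bar\delta^{1/2}$ and norm at most $\|A\|+1$. For bounded $\|A\|$, the errors therefore vanish as soon as $\eps\to0$ and $\sum_{i,j}a_{ij}^2=o(N)$, which is the condition found in {\rm\cite{BM}} for Potts models.
\end{remark}

\section{Consequences and applications}\label{sec:conseq}

\subsection{Closed-loop and open-loop equilibria}\label{sec:open}

In an open-loop deviation the other players do not react. Their state processes stay the same, and so does the probability $\P^\alpha$. For a bounded $\F$-progressive process $\beta$, let $\widehat J^i(\beta)$ be the cost \eqref{eq:cost} under $\P^\alpha$, with $\alpha^i$ replaced by $\beta$ and $X^i$ replaced by $X^i+\int_0^\cdot(\beta_t-\alpha^i_t)\dd t$.

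\begin{proposition}\label{prop:open}
For every network and every profile,
\[
 \frac1N\sum_i\Big(J^i(\alpha)-\inf_\beta\widehat J^i(\beta)\Big)\le C(\delta+\eps).
\]
\end{proposition}

\begin{remark}
The comparison in {\rm\cite{CJR}} is between trajectories, which calls for a condition ensuring uniqueness. Proposition {\rm\ref{prop:open}} compares regrets, and needs no such condition.
\end{remark}

\subsection{The mean field limit on sparse networks}\label{sec:limit}

To identify a limit, we need the mean field system to have a single solution. We say that $f$ is \emph{$\gamma$-semi-monotone on $A$}, for $\gamma\ge0$, if
\begin{equation}\label{eq:mono}
 \sum_i\big\langle f(\cdot,(A\mu)^i)-f(\cdot,(A\tilde\mu)^i),\,\mu^i-\tilde\mu^i\big\rangle\ge-\gamma\sum_i\|\mu^i-\tilde\mu^i\|_\TV^2
\end{equation}
for all $\mu,\tilde\mu\in\Pc(\T^d)^N$. Given a network mean field equilibrium $\nu$, let $\bar b^i$ be the feedback of $(A\nu)^i$, and define
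\[
 \dd\bar X^i_t=\bar\alpha^i_t\,\dd t+\dd W^i_t+\sigma_\circ\dd W^\circ_t,\qquad\bar\alpha^i_t:=\bar b^i_t(\bar X^i_t-z_t),\qquad\bar X^i_0=X^i_0 .
\]
These processes are conditionally independent given $W^\circ$.

\begin{proposition}\label{prop:limit}
Assume that $f$ and $g$ are respectively $\gamma_f$- and $\gamma_g$-semi-monotone on $A$, with
\begin{equation}\label{eq:small}
 T\gamma_f+\gamma_g\le\lambda/2 .
\end{equation}
Let $\nu$ be a network mean field equilibrium. Then every profile satisfies
\begin{equation}\label{eq:rate}
 \frac1N\sum_i\E\bigg[\sup_{t\le T}|X^i_t-\bar X^i_t|^2+\int_0^T|\alpha^i_t-\bar\alpha^i_t|^2\dd t\bigg]\le C\|A\|^4(\delta+\eps).
\end{equation}
\end{proposition}

When the initial laws are equal, the limit does not depend on the network. Let $K$ be a Lipschitz constant of $m\mapsto f(\cdot,m)$ and $m\mapsto g(\cdot,m)$, from $(\Pc(\T^d),\|\cdot\|_{-k})$ to $C(\T^d)$.

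\begin{corollary}[Universality]\label{cor:univ}
Let $A$ be doubly stochastic, let all initial laws equal $\nu_0$, and let the $\bar X^i$ be built from a mean field equilibrium starting at $\nu_0$. There is $c>0$, depending only on $(d,k,T,\lambda)$, such that the left-hand side of \eqref{eq:rate} is at most $C(\delta+\eps)$ in each of the following cases.

\smallskip
$(a)$ The couplings are monotone, that is, $\pair{f(\cdot,m)-f(\cdot,m')}{m-m'}\ge0$ and likewise for $g$, and $K\|A-\bar A\|\le c$.

\smallskip
$(b)$ Each coupling has the form $\varphi(x)+\int\kappa(x,y)\,m(\dd y)$ with $\kappa$ symmetric, positive semidefinite and bounded by $K$, and $K(A+A^\top)\ge-c\,\mathrm I_N$.

\smallskip
$(c)$ $K\le c$, with no further condition on $A$.
\end{corollary}

\begin{remark}
None of these conditions links the degree to $N$. Case $(a)$ covers monotone couplings of any size on $D$-regular expanders. For instance, $\|A-\bar A\|\le2D^{-1/2}$ on non-bipartite Ramanujan graphs, so it suffices that $D$ exceed a constant. Case $(b)$ covers networks with no expansion. On the cycle $\mathbb Z/N\mathbb Z$, take $a_{ij}$ proportional to $(R-\mathrm{dist}(i,j))^+$ for $j\ne i$, with an integer $2\le R\le N/2$. Positivity of the Fej\'er kernel gives $A\ge-(R-1)^{-1}\mathrm I_N$, and $\delta\le1/R$. Case $(c)$ covers weak couplings on all regular graphs.
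\end{remark}

\subsection{Expanders without monotonicity}\label{sec:expander}

On a good expander, most neighbourhoods look like the whole population. The $N$ equations of Theorem \ref{thm:main} then reduce to a single one.

\begin{proposition}\label{prop:expander}
Let all initial laws equal $\nu_0$, and let $\|A-\bar A\|\le1$. Let $b$ be the feedback of the empirical flow $m_t:=N^{-1}\sum_j\delta_{\xi^j_t}$, and $\rho$ the response to $m$ from $\nu_0$. Then
\[
 \sup_{t\le T}\E\|m_t-\rho_t\|_{-k}^2+\frac1N\sum_i\E\int_0^T|\alpha^i_t-b_t(\xi^i_t)|^2\dd t\le C\Big(\|A-\bar A\|^2+\frac1N+\eps\Big).
\]
\end{proposition}

For smooth data, this is a quantitative counterpart of the limit theorems of \cite{Lacker,LLF}, valid on sparse expanders as well as on the complete graph.

\subsection{Optimality of the rate}\label{sec:sharp}

We end with a lower bound. Take $d=2$, $\sigma_\circ=0$, $L(x,v)=|v|^2/2$, $f=0$, uniform initial laws, and
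\[
 g(x,m)=\kappa\cos(x_1)\int\cos(y_2)\,m(\dd y),\qquad\kappa>0 .
\]
The constant uniform flow is a mean field equilibrium, with $\bar\alpha^i=0$. For small $\kappa$, case $(c)$ of Corollary \ref{cor:univ} applies.

\begin{proposition}\label{prop:sharp}
There is $c>0$, depending only on $(T,\kappa)$, such that on every network this game has a closed-loop Nash equilibrium with
\[
 \E\int_0^T|\alpha^i_t-\bar\alpha^i_t|^2\dd t\ge c\sum_ja_{ij}^2,\qquad i=1,\dots,N .
\]
\end{proposition}

Thus, for small $\kappa$, the error in \eqref{eq:rate} is of exact order $1/D$ on every $D$-regular graph. It tends to zero if and only if $D\to\infty$.

\section{Proofs of the main results}\label{sec:proofs}

A map $\Phi$ between separable Hilbert spaces is called \emph{$M$-regular} if it is differentiable, $\Phi$ and its derivative are bounded by $M$, and its derivative is $M$-Lipschitz. Set $\ell:=\lfloor d/2\rfloor+2$. Then $\Hs^\ell\subset C^1$, $\Hs^{k-1}\subset C^2$ and $2(k-\ell)>d$. We shall use the maps
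\begin{equation}\label{eq:maps}
\begin{aligned}
 \T^d\times\Hs^{-k}\ni(z,m)&\longmapsto f(\cdot+z,m),\ g(\cdot+z,m)\in\Hs^{k+2},\\
 \T^d\times\Hs^{k+2}\ni(z,u)&\longmapsto H(\cdot+z,\nabla u)\in\Hs^{k+1},\\
 \T^d\times\Hs^{k+2}\times(\Hs^\ell)^d\ni(z,u,w)&\longmapsto\nabla_pH(\cdot+z,\nabla u)\cdot w\in\Hs^\ell .
\end{aligned}
\end{equation}
By Assumption \ref{ass} and the usual composition estimates in Sobolev algebras \cite[Chapter 13, \S3]{Taylor}, on bounded sets these maps are bounded and have bounded Lipschitz derivatives. We embed $\T^d$ in $\R^{2d}$ by $z\mapsto(\cos z_r,\sin z_r)_{r\le d}$. Composing with the projection of a tubular neighbourhood onto $\T^d$ and multiplying by smooth cut-offs, we see that each map in \eqref{eq:maps} agrees, on any given bounded set, with a regular map.

\subsection{Proof of the well-posedness of the characteristic equation}\label{sec:pchar}

We first solve a truncated equation, and then show that the truncation is not active. Let $\chi:\R\to[0,1]$ be smooth, compactly supported, and equal to one on $[0,1]$. For $R>0$, set
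\[
 \Nc(z,u):=\chi\big(R^{-2}\|u\|_{k+2}^2\big)\,H(\cdot+z,\nabla u).
\]
This is the restriction of a regular map. Define $u^{(0)}:=0$ and
\begin{equation}\label{eq:picard}
 u^{(n+1)}_t:=\E\bigg[P_{T-t}\,g_T(m_T)+\int_t^TP_{s-t}\big(f_s(m_s)-\Nc(z_s,u^{(n)}_s)\big)\dd s\,\bigg|\,\Fc_t\bigg].
\end{equation}
By \eqref{eq:heat}, this iteration is a contraction of $C([0,T];L^2(\Omega;\Hs^{k+2}))$ for the norm with weight $e^{-\theta(T-t)}$, if $\theta$ is large. Its limit $u$ is bounded, because $\Nc$ is. Consider the $\Hs^k$-valued variable
\begin{equation}\label{eq:MT}
 \Theta:=g_T(m_T)+\int_0^T\Big(\frac12\Delta u_s+f_s(m_s)-\Nc(z_s,u_s)\Big)\dd s .
\end{equation}
Fubini's theorem, applied to each Fourier coefficient, shows that $\E[\Theta|\Fc_t]$ equals $u_t$ plus the part over $[0,t]$ of the integral in \eqref{eq:MT}. Martingale representation then gives \eqref{eq:bspde} with $\Nc$ in place of $H$. The processes $Q^j$ are the integrands of $\Theta$.

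\smallskip
Write $\chi_s:=\chi(R^{-2}\|u_s\|^2_{k+2})$. On an extension of the space, let $S$ solve $\dd S_s=-\chi_s\nabla_pH_s(S_s,\nabla u_s(S_s))\dd s+\dd\widehat W_s$ with $S_t=x$, where $\widehat W$ is independent of $\Fc_T$. The It\^o--Wentzell formula for $\nabla u_s(S_s)$ has no cross-variation term, and yields
\[
 |\nabla u_t(x)|\le\|\nabla_xg\|_\infty+T\big(\|\nabla_xf\|_\infty+\|\nabla_xH\|_\infty\big).
\]
With this bound, Moser's inequality \cite[Chapter 13, \S3]{Taylor} reads $\|H_s(\cdot,\nabla u_s)\|_{k+1}\le C(1+\|u_s\|_{k+2})$, where $C$ does not depend on $R$. By \eqref{eq:heat} and Gronwall's lemma, $\|u_t\|_{k+2}\le R_0$ for a constant $R_0$ depending only on the data. We fix $R=R_0$ in the definition of $\Nc$, and $u$ solves \eqref{eq:char}. Two bounded solutions solve the same truncated equation for $R$ large, hence they coincide. This proves Proposition \ref{prop:char}. \qed

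\medskip
We record three facts for later use. First, let $(m^i)$ and $(\tilde m^i)$ be two families of flows, with feedbacks $(b^i)$ and $(\tilde b^i)$. Subtracting the equations \eqref{eq:char} and applying Gronwall's lemma in $L^2(\Omega;(\Hs^{k+2})^N)$, we get
\begin{equation}\label{eq:stab}
 \sup_t\sum_i\E\|b^i_t-\tilde b^i_t\|_\infty^2\le C\sup_t\sum_i\E\|m^i_t-\tilde m^i_t\|_{-k}^2 .
\end{equation}

Second, let $\varrho$ and $\tilde\varrho$ solve \eqref{eq:FP} from the same law $\nu_0$, with bounded progressive $C^1$-valued drifts $\beta$ and $\tilde\beta$. For each fixed $\omega$, Girsanov's theorem and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
 \|\varrho_t-\tilde\varrho_t\|_\TV^2\le\int_0^T\pair{|\beta_s-\tilde\beta_s|^2}{\varrho_s}\,\dd s .
\end{equation}

Third, set
\begin{equation}\label{eq:gap}
 h_t(x,v,p):=L_t(x,v)+v\cdot p+H_t(x,p)\ \ge\ \frac\lambda2\,|v+\nabla_pH_t(x,p)|^2 .
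\end{equation}
Let $\dd S_t=\beta_t(S_t)\dd t+\dd\widehat W_t$, with $(S_0,\widehat W)$ independent of $\Fc_T$ and $S_0\sim\nu_0$. The conditional law of $S_t$ given $\Fc_T$ is $\varrho_t$. The It\^o--Wentzell formula for $u_t(S_t)$ therefore gives the verification identity
\begin{equation}\label{eq:verif}
 \E\bigg[\pair{g_T(m_T)}{\varrho_T}+\int_0^T\pair{f_t(m_t)+L_t(\cdot,\beta_t)}{\varrho_t}\dd t\bigg]=\E\pair{u_0}{\nu_0}+\E\int_0^T\pair{h_t(\cdot,\beta_t,\nabla u_t)}{\varrho_t}\dd t .
\end{equation}

\subsection{Random vectors carrying little information}\label{sec:norm}

We now construct the norm announced in the introduction. The unit of information is $I:=N\delta\ge1$.

\smallskip
A \emph{channel} is an $\Fc_T$-measurable random probability vector $q=(q_y)_{y\in\Yc}$ on a finite set $\Yc$. Its information is
\[
 \Ic(q):=\E\sum_yq_y\log\frac{q_y}{\E q_y}=\min_{\pi\in\Pc(\Yc)}\E\sum_yq_y\log\frac{q_y}{\pi_y}.
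\]
The second expression shows that $\Ic(q\otimes q')\le\Ic(q)+\Ic(q')$. Jensen's inequality gives $\Ic(\E[q|\Fc_t])\le\Ic(q)$. For a number $\theta\in[0,1]$, the channel $(\theta q,(1-\theta)q')$ on the disjoint union has information $\theta\Ic(q)+(1-\theta)\Ic(q')$.

\smallskip
Let $E$ be a separable Hilbert space. For an integer $l\ge0$, let $\Ac_l$ be the set of $V\in L^2(\Omega;E^N)$ of the form
\begin{equation}\label{eq:atom}
 V^i=\sum_yq_y\Psi^i_y,\qquad i=1,\dots,N,
\end{equation}
where $\Ic(q)\le2^lI$ and the $\Psi^i_y\in E$ are deterministic with $|\Psi^i_y|\le1$. The same channel is used for all $i$. Each $\Ac_l$ is symmetric and, by the last property above, convex. Let $\Bc$ be the closure in $L^2(\Omega;E^N)$ of the set of finite sums
\[
 \sum_lc_lU_l,\qquad U_l\in\Ac_l,\qquad c_l\ge0,\qquad\sum_l2^{l/2}c_l\le1,
\]
and define
\[
 \nn V:=\inf\{r>0:\ V\in r\Bc\}\in[0,\infty].
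\]
The set $\Bc$ is closed, convex and symmetric. Hence $\nn\cdot$ is lower semicontinuous on $L^2$, and satisfies the triangle inequality for sums and for Bochner integrals. The following properties are read off \eqref{eq:atom}:
\[
 \max_i|V^i|\le\nn V\ \text{ a.s.},\qquad\nn{\E[V|\Fc_t]}\le\nn V,\qquad\nn{(\Lambda V^i)_i}\le\|\Lambda\|\,\nn V,
\]
where $\Lambda$ is any bounded linear map between Hilbert spaces. In particular, the norm of a pair $(V^i,\tilde V^i)_i$ is at most $\nn V+\nn{\tilde V}$. Finally, if $V$ has the form \eqref{eq:atom} with $|\Psi^i_y|\le c$ and $\Ic(q)\le\theta I$ for some $\theta\ge1$, then
\begin{equation}\label{eq:atombound}
 \nn V\le c\sqrt{2\theta}.
\end{equation}

The first lemma explains why this norm is useful.

\begin{lemma}\label{lem:influence}
Let $Z^{ij}$ be the integrand against $W^j$ in the martingale representation of $V^i$. Then
\[
 \sum_i\E\int_0^T|Z^{ii}_t|^2\dd t\le2I\,\nn V^2 .
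\]
\end{lemma}

\begin{proof}
The square root of the left-hand side is a continuous seminorm on $L^2$. It is thus enough to bound the left-hand side by $2\Ic(q)$ when $V$ has the form \eqref{eq:atom} with $|\Psi^i_y|\le1$. Let $q_y(t):=\E[q_y|\Fc_t]$, and let $\zeta^j_y$ be its integrand against $W^j$. Fix $\eta>0$ and set $\phi(r):=(r+\eta)\log(r+\eta)$. It\^o's formula and Jensen's inequality at time $0$ give
\[
 \frac12\,\E\int_0^T\sum_y\sum_j\frac{|\zeta^j_y(t)|^2}{q_y(t)+\eta}\,\dd t\le\sum_y\big(\E\phi(q_y)-\phi(\E q_y)\big).
\]
On the other hand $Z^{ii}=\sum_y\Psi^i_y\otimes\zeta^i_y$. By the Cauchy--Schwarz inequality,
\[
 |Z^{ii}_t|^2\le\Big(\sum_y|\zeta^i_y(t)|\Big)^2\le(1+\eta|\Yc|)\sum_y\frac{|\zeta^i_y(t)|^2}{q_y(t)+\eta}.
\]
We sum over $i$ and let $\eta\to0$.
\end{proof}

To treat nonlinear maps, we sample. Consider finitely many channels $q^r$, and deterministic vectors $\Psi^{r,i}_y\in E$ with $|\Psi^{r,i}_y|\le c^i_r$. Let $n=(n_r)$ be a family of nonnegative integers. Conditionally on $\Fc_T$, draw independent variables $Y^r_1,\dots,Y^r_{n_r}$ with law $q^r$, for each $r$. Given an $M$-regular map $\Phi$ on $E$, set
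\[
 S^i(n):=\sum_{r:\,n_r\ge1}\frac1{n_r}\sum_{s=1}^{n_r}\Psi^{r,i}_{Y^r_s},\qquad\Phi[n]:=\Big(\E\big[\Phi(S^i(n))\,\big|\,\Fc_T\big]\Big)_i,\qquad v(n):=\max_i\sum_{r:\,n_r\ge1}\frac{(c^i_r)^2}{n_r}.
\]
If all $n_r\ge1$, then $S^i(n)$ has conditional mean $V^i:=\sum_{r,y}q^r_y\Psi^{r,i}_y$ and conditional variance at most $v(n)$. Taylor's formula then gives
\begin{equation}\label{eq:bias}
 |\Phi[n]^i-\Phi(V^i)|\le Mv(n).
\end{equation}

\begin{lemma}\label{lem:sampling}
Let $n_r\le n'_r$ for all $r$, and let $\theta\ge1$ satisfy $\sum_rn'_r\Ic(q^r)\le\theta I$. Then
\[
 \nn{\Phi[n']}\le M\sqrt{2\theta},\qquad\nn{\Phi[n']-\Phi[n]}\le M\sqrt{2\theta}\,\Big(v(n)+\max_i\sum_{r:\,n_r=0<n'_r}c^i_r\Big).
\]
\end{lemma}

\begin{proof}
The conditional law of the sample of size $n'$ is a product channel $q$, with $\Ic(q)\le\theta I$. The first bound follows from \eqref{eq:atombound}.

For the second, fix a value $y$ of this sample. For each $r$ with $n_r\ge1$, select $n_r$ of the $n'_r$ draws, uniformly without replacement and independently in $r$. Let $\tilde S^i$ be the estimator computed from the selected draws, let $\tilde\E$ be the average over the selection, and set
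\[
 \Psi^i_y:=\Ph{}(S^i(n'))-\tilde\E\,\Phi(\tilde S^i).
\]
This is a deterministic function of $y$. When $y$ has law $q$, the selected draws form a sample of size $n$. Hence $\Phi[n']^i-\Phi[n]^i=\sum_yq_y\Psi^i_y$.

For every $y$, the difference $S^i(n')-\tilde\E\tilde S^i$ comes only from the indices with $n_r=0<n'_r$, so its norm is at most the sum of the corresponding $c^i_r$. Sampling without replacement has a smaller variance than sampling with replacement, so $\tilde\E|\tilde S^i-\tilde\E\tilde S^i|^2\le v(n)$. By Taylor's formula, $|\tilde\E\Phi(\tilde S^i)-\Phi(\tilde\E\tilde S^i)|\le Mv(n)$. Since $\Phi$ is $M$-Lipschitz, we obtain a bound on $|\Psi^i_y|$ for every $y$, and \eqref{eq:atombound} concludes.
\end{proof}

The next estimate is linear in $\nn V$. This is what allows an arbitrary time horizon.

\begin{lemma}\label{lem:compo}
There is an absolute constant $C_0$ such that, for every $M$-regular map $\Phi$,
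\[
 \nn{(\Phi(V^i))_i}\le C_0M\big(1+\nn V\big).
\]
\end{lemma}

\begin{proof}
By lower semicontinuity, it suffices to prove the bound $C_0MR$ for a finite sum $V=\sum_lc_lU_l$ with $U_l\in\Ac_l$, $\sum_l2^{l/2}c_l\le R$ and $R\ge1$. We sample the channel $q^l$ of $U_l$, with the vectors of $U_l$ multiplied by $c_l$. Indices which do not occur in the sum have $c_l=0$ and are omitted. At stage $j\ge0$ we take
\[
 n_l(j):=1+\big\lfloor2^{j-l/2}c_l/R\big\rfloor\quad\text{if }l\le j,\qquad n_l(j):=0\quad\text{if }l>j .
\]
These numbers are nondecreasing in $j$, and
\[
 \sum_ln_l(j)\Ic(q^l)\le\Big(\sum_{l\le j}2^l+\frac{2^j}R\sum_l2^{l/2}c_l\Big)I\le3\cdot2^jI,\qquad v(n(j))\le\frac R{2^j}\sum_l2^{l/2}c_l\le\frac{R^2}{2^j}.
\]
Choose $j_0$ with $R^2\le2^{j_0}<2R^2$. Lemma \ref{lem:sampling} gives
\[
 \nn{\Phi[n(j_0)]}\le\sqrt{12}\,MR,\qquad\nn{\Phi[n(j+1)]-\Phi[n(j)]}\le\sqrt6\,M\,2^{(j+1)/2}\big(R^22^{-j}+c_{j+1}\big).
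\]
The sum of these bounds over $j\ge j_0$ is at most $C_0MR$. By \eqref{eq:bias}, $\Phi[n(j)]$ converges to $(\Phi(V^i))_i$, and we conclude by lower semicontinuity.
\end{proof}

It remains to see that averages over neighbourhoods have bounded norm. This is where $\delta$ enters.

\begin{lemma}\label{lem:network}
Let $\varphi_1,\dots,\varphi_N$ be arbitrary $\Fc_T$-measurable variables with values in $[-1,1]$. Then $\nn{A\varphi}$ is bounded by an absolute constant. Consequently, for every $t$,
\[
 \nn{(z_t)_i}\le C\quad\text{in }\R^{2d},\qquad\nn{(\textstyle\sum_ja_{ij}\delta_{X^j_t})_i}\le C\quad\text{in }\Hs^{-k}.
\]
\end{lemma}

\begin{proof}
For each $j$, define a channel on $\{+,-\}$ and real numbers by
\[
 q^j_\pm:=\frac{1\pm\sqrt\delta\,\varphi_j}2,\qquad\Psi^{j,i}_\pm:=\pm\frac{a_{ij}}{\sqrt\delta}.
\]
Then $\sum_{j,y}q^j_y\Psi^{j,i}_y=(A\varphi)^i$. Comparing $q^j$ with the uniform law and using $\log r\le r-1$, we get $\Ic(q^j)\le\delta$. Let $n(l)$ consist of $2^l$ draws from each channel. The total information is at most $2^lN\delta=2^lI$, and $v(n(l))\le2^{-l}$.

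Fix a regular map $\Phi:\R\to\R$ equal to the identity on $[-1,1]$. By Lemma \ref{lem:sampling}, $\nn{\Phi[n(0)]}\le C$ and $\nn{\Phi[n(l+1)]-\Phi[n(l)]}\le C2^{-l/2}$. By \eqref{eq:bias}, $\Phi[n(l)]$ converges to $A\varphi$. This proves the first claim.

For $z_t$, take all the $\varphi_j$ equal to one of its $2d$ coordinates, and recall that the rows of $A$ sum to one. For the measures, write
\[
 \sum_ja_{ij}\delta_{X^j_t}=\sum_{n\in\mathbb Z^d}\Big(\sum_ja_{ij}e_n(X^j_t)\Big)e_n,
\]
and use $\sum_n\|e_n\|_{-k}<\infty$, which holds because $k>d$.
\end{proof}

\subsection{Proof of the estimate on the influence}

We run the iteration \eqref{eq:picard} simultaneously for the $N$ flows $m^i$, and estimate it in the norm $\nn\cdot$. We have $f_t(m^i_t)=f(\cdot+z_t,\sum_ja_{ij}\delta_{X^j_t})$, and similarly for $g$. Lemmas \ref{lem:compo} and \ref{lem:network}, applied to the maps \eqref{eq:maps}, give
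\[
 \nn{(f_t(m^i_t))_i}+\nn{(g_T(m^i_T))_i}\le C\quad\text{in }\Hs^{k+2},\qquad\nn{(\Nc(z_t,V^i))_i}\le C(1+\nn V)\quad\text{in }\Hs^{k+1},
\]
for every $V\in L^2(\Omega;(\Hs^{k+2})^N)$. Let $\mathbf u^{(n)}_t$ be the vector of the $N$ iterates. Conditional expectation contracts the norm, so \eqref{eq:heat} implies
\[
 \nn{\mathbf u^{(n+1)}_t}\le C_1+C_1\int_t^T\frac{\nn{\mathbf u^{(n)}_s}}{\sqrt{s-t}}\,\dd s ,
\]
with $C_1$ depending only on the data. Choose $\theta$ with $C_1\sqrt{\pi/\theta}\le1/2$. By induction, $\nn{\mathbf u^{(n)}_t}\le2C_1e^{\theta(T-t)}$ for all $n$. Lower semicontinuity yields
\begin{equation}\label{eq:ubound}
 \sup_t\nn{(u^i_t)_i}\le C\quad\text{in }\Hs^{k+2}.
\end{equation}
It follows that the vector $(\Theta^i)_i$ defined by \eqref{eq:MT} has norm at most $C$ in $\Hs^k$. Its integrands are the $Q^{ij}$. Lemma \ref{lem:influence} gives $\sum_is_i\le CN\delta$, which is \eqref{eq:main1}. \qed

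\subsection{Proof of the characterization of the controls}\label{sec:pcontrol}

We compare the BSDE for the best response of player $i$ with the field $u^i$ evaluated at her state. This follows the comparison of BSDEs in \cite[Section 5.6]{DM}, with a remainder which is now controlled by $s_i$. We shall prove that, for each $i$,
\begin{equation}\label{eq:gapbound}
 \E\int_0^Th_t\big(\xi^i_t,\alpha^i_t,\nabla u^i_t(\xi^i_t)\big)\dd t\le C(\eps_i+s_i).
\end{equation}
Together with \eqref{eq:gap} and \eqref{eq:main1}, this implies \eqref{eq:main2}.

\smallskip
Fix $i$, and let $R$ bound $|\alpha^i|$ and $|b^i|$. No constant below depends on $R$. Set
\[
 H^R_t(p):=\max_{|v|\le R}\{-v\cdot p-L_t(\xi^i_t,v)\}.
\]
The maximizer $v_t(p)$ is $\lambda^{-1}$-Lipschitz in $p$. Let $(Y,Z)$ solve the Lipschitz BSDE
\[
 \dd Y_t=\Big(H^R_t(Z^i_t)+\alpha^i_t\cdot Z^i_t-f_t(m^i_t)(\xi^i_t)\Big)\dd t+\sum_jZ^j_t\cdot\dd W^j_t+Z^\circ_t\cdot\dd W^\circ_t,\qquad Y_T=g_T(m^i_T)(\xi^i_T).
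\]
If player $i$ deviates to $\beta$ with $|\beta|\le R$, then $W^i$ acquires the drift $\beta-\alpha^i$. Her conditional cost on $[t,T]$ is then $Y_t$ plus the conditional expectation, under the new probability, of
\[
 \int_t^T\Big(L_s(\xi^i_s,\beta_s)+\beta_s\cdot Z^i_s+H^R_s(Z^i_s)\Big)\dd s\ \ge0 .
\]
This integral vanishes for $\beta_s=v_s(Z^i_s)$. Since $L$ is bounded below and $\beta=0$ is allowed, we get $|Y|\le C$. Let $\Gamma_t$ be the integrand above for $\beta=\alpha^i$. The definition of the regret and the strong convexity of $L$ give
\begin{equation}\label{eq:Gamma}
 \E\int_0^T\Gamma_t\,\dd t=J^i(\alpha)-\E Y_0\le\eps_i,\qquad\Gamma_t\ge\frac\lambda2\,|\alpha^i_t-v_t(Z^i_t)|^2 .
\end{equation}

Write $p_t:=\nabla u^i_t(\xi^i_t)$. As $|b^i|\le R$, we have $H^R_t(p_t)=H_t(\xi^i_t,p_t)$. The difference $H^R_t(Z^i_t)-H^R_t(p_t)$ lies between $-v_t(p_t)\cdot(Z^i_t-p_t)$ and $-v_t(Z^i_t)\cdot(Z^i_t-p_t)$. Therefore
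\[
 r_t:=\Gamma_t-h_t(\xi^i_t,\alpha^i_t,p_t)=H^R_t(Z^i_t)-H^R_t(p_t)+\alpha^i_t\cdot(Z^i_t-p_t)
\]
satisfies
\begin{equation}\label{eq:r}
 |r_t|\le\big(|\alpha^i_t-v_t(Z^i_t)|+\lambda^{-1}|Z^i_t-p_t|\big)|Z^i_t-p_t|\le C\big(\Gamma_t+|Z^i_t-p_t|^2\big).
\end{equation}

The process $e_t:=Y_t-u^i_t(\xi^i_t)$ is bounded by $C$ and vanishes at $T$. The only noise shared by $u^i$ and $\xi^i$ is $W^i$. By \eqref{eq:bspde} and the It\^o--Wentzell formula,
\[
 \dd e_t=\big(r_t-\Div Q^{ii}_t(\xi^i_t)\big)\dd t+\Delta_t\cdot\dd W^i_t+\dd M_t,\qquad\Delta_t:=Z^i_t-p_t-Q^{ii}_t(\xi^i_t),
\]
where $M$ is a square integrable martingale orthogonal to $W^i$. By \eqref{eq:r}, the drift is bounded by
\[
 C_2\big(\Gamma_t+|\Delta_t|^2+\|Q^{ii}_t\|_k^2+\|Q^{ii}_t\|_k\big).
\]
Let $\psi(e):=\cosh(\theta e)-1$, with $\theta>0$ such that $\theta^2/2-C_2\theta\ge1$. Then $\psi''/2-C_2|\psi'|\ge1$. On the range of $e_t$ we also have $|\psi'|\le C$ and $|\psi'|^2\le C\psi$. It\^o's formula and Young's inequality give
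\[
 \E\psi(e_t)+\E\int_t^T|\Delta_s|^2\dd s\le C\,\E\int_t^T\big(\Gamma_s+\|Q^{ii}_s\|_k^2+\psi(e_s)\big)\dd s .
\]
By Gronwall's lemma and \eqref{eq:Gamma}, $\E\int_0^T|\Delta_t|^2\dd t\le C(\eps_i+s_i)$. The same bound follows for $Z^i-p$. Since $h_t(\xi^i_t,\alpha^i_t,p_t)=\Gamma_t-r_t$, the estimates \eqref{eq:Gamma} and \eqref{eq:r} give \eqref{eq:gapbound}. \qed

\subsection{Proof of the consistency estimate}

Set $\eta^j_t:=\delta_{\xi^j_t}-\rho^j_t$. We have to show that $A\eta_t$ is small. The $\eta^j$ are not independent, because the feedbacks $b^j$ depend on all the noises. We therefore prove a law of large numbers which is uniform over random test functions of bounded norm. For a bounded random element $\eta$ of $(\Hs^{-\ell})^N$, define
\[
 \Sc(\eta):=\sup\bigg\{\Big(\sum_i\E\Big|\sum_ja_{ij}\pair{V^j}{\eta^j}\Big|^2\Big)^{1/2}:\ \nn V\le1\text{ in }\Hs^\ell\bigg\}.
\]
The test functions $V^j$ are only required to be $\Fc_T$-measurable.

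\smallskip
For a deterministic $\varphi\in\Hs^\ell$, It\^o's formula for $P_{t-s}\varphi(\xi^j_s)$ and \eqref{eq:FP} give
\begin{equation}\label{eq:duhamel}
 \pair{\varphi}{\eta^j_t}=\pair{\varphi}{w^j_t}+\int_0^t\pair{b^j_s\cdot\nabla P_{t-s}\varphi}{\eta^j_s}\,\dd s+\int_0^t\big(\alpha^j_s-b^j_s(\xi^j_s)\big)\cdot\nabla P_{t-s}\varphi(\xi^j_s)\,\dd s,
\end{equation}
where
\[
 \pair{\varphi}{w^j_t}=\pair{P_t\varphi}{\delta_{X^j_0}-\nu^j_0}+\int_0^t\nabla P_{t-s}\varphi(\xi^j_s)\cdot\dd W^j_s .
\]
The other three terms in \eqref{eq:duhamel} are bounded linear forms in $\varphi$, with deterministic bounds. Hence \eqref{eq:duhamel} defines a bounded $\Hs^{-\ell}$-valued variable $w^j_t$, and the identity remains true for random $\varphi$. We claim that
\begin{equation}\label{eq:noise}
 \Sc(w_t)\le C\|A\|\sqrt{N\delta}.
\end{equation}

Let $V\in\Ac_l$ be given by \eqref{eq:atom}, and set $\zeta_y:=(\pair{\Psi^j_y}{w^j_t})_j\in\R^N$. The initial terms in $\zeta_y$ are independent, centred and bounded. The stochastic integrals are orthogonal and have bounded integrands. Hoeffding's lemma and the exponential supermartingale give
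\[
 \E e^{x\cdot\zeta_y}\le e^{C_3|x|^2},\qquad x\in\R^N .
\]
Let $c:=(8C_3\|A\|^2)^{-1}$, let $\mathbf g$ be an independent standard Gaussian vector, and let $\varsigma_r$ be the singular values of $A$. Since $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$ and $\sum_r\varsigma_r^2\le N\delta=I$,
\[
 \E e^{c|A\zeta_y|^2}=\E e^{\sqrt{2c}\,\mathbf g\cdot A\zeta_y}\le\E e^{2cC_3|A^\top\mathbf g|^2}=\prod_r(1-4cC_3\varsigma_r^2)^{-1/2}\le e^{4cC_3I}.
\]
On $\Omega\times\Yc$, the relative entropy of $q_y(\omega)\P^\alpha(\dd\omega)$ with respect to $(\E q_y)\P^\alpha(\dd\omega)$ is $\Ic(q)$. By Jensen's inequality and the entropy inequality,
\[
 \sum_i\E\Big|\sum_ja_{ij}\pair{V^j}{w^j_t}\Big|^2\le\E\sum_yq_y|A\zeta_y|^2\le\frac{\Ic(q)+4cC_3I}c\le C\|A\|^22^lI .
\]
The square root of the left-hand side is a continuous seminorm of $V$ on $L^2$. This proves \eqref{eq:noise}.

\smallskip
Now let $\nn V\le1$. By \eqref{eq:heat}, the vector $(\sqrt{t-s}\,\nabla P_{t-s}V^j)_j$ has norm at most $C$ in $(\Hs^\ell)^d$. We apply Lemma \ref{lem:compo} to the last map in \eqref{eq:maps}, using \eqref{eq:ubound} and Lemma \ref{lem:network}. This gives
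\[
 \nn{(b^j_s\cdot\nabla P_{t-s}V^j)_j}\le C(t-s)^{-1/2}\quad\text{in }\Hs^\ell .
\]
Also $\|\nabla P_{t-s}V^j\|_\infty\le C$. We take $\varphi=V^j$ in \eqref{eq:duhamel}, apply $A$, and use \eqref{eq:noise} and \eqref{eq:main2}:
\[
 \Sc(\eta_t)\le C\|A\|\sqrt{N(\delta+\eps)}+C\int_0^t\frac{\Sc(\eta_s)}{\sqrt{t-s}}\,\dd s .
\]
The map $s\mapsto\Sc(\eta_s)$ is bounded and lower semicontinuous. By Gronwall's lemma, $\Sc(\eta_t)^2\le C\|A\|^2N(\delta+\eps)$. Finally we choose the deterministic test functions $V^j=e_n/\|e_n\|_\ell$, and obtain
\[
 \sum_i\E\|(A\eta_t)^i\|_{-k}^2\le\Sc(\eta_t)^2\sum_{n\in\mathbb Z^d}(1+|n|^2)^{\ell-k}.
\]
The series converges because $2(k-\ell)>d$. This is \eqref{eq:main3}, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of the connection with open-loop equilibria}

Fix $i$ and a bounded progressive $\beta$, and let $\xi^\beta:=\xi^i+\int_0^\cdot(\beta_t-\alpha^i_t)\dd t$. Since $a_{ii}=0$, the flow $m^i$ is not affected by the deviation. The It\^o--Wentzell formula for $u^i_t(\xi^\beta_t)$ gives
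\[
 \widehat J^i(\beta)=\E u^i_0(X^i_0)+\E\int_0^T\Big(h_t\big(\xi^\beta_t,\beta_t,\nabla u^i_t(\xi^\beta_t)\big)+\Div Q^{ii}_t(\xi^\beta_t)\Big)\dd t .
\]
Let $G(\beta)\ge0$ be the contribution of $h$ to this expression. The feedback $b^i$ is Lipschitz in space, so \eqref{eq:gap} and Gronwall's lemma give
\[
 \E\sup_t|\xi^\beta_t-\xi^i_t|^2\le C\big(G(\beta)+G(\alpha^i)\big).
\]
The function $\Div Q^{ii}_t$ has Lipschitz constant at most $C\|Q^{ii}_t\|_k$. As $J^i(\alpha)=\widehat J^i(\alpha^i)$, we obtain
\[
 J^i(\alpha)-\widehat J^i(\beta)\le G(\alpha^i)-G(\beta)+C\sqrt{s_i}\,\sqrt{G(\beta)+G(\alpha^i)}\le2G(\alpha^i)+Cs_i .
\]
Proposition \ref{prop:open} follows from \eqref{eq:gapbound} and \eqref{eq:main1}. \qed

\subsection{Proof of the mean field limit}

We apply the duality argument of Lasry and Lions \cite{LL} to $\rho^i$ and $\nu^i$, and treat \eqref{eq:main3} as a source term. Set $\bar m^i:=(A\nu)^i$ and
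\[
 \Ec:=\frac12\sum_i\E\int_0^T\pair{|b^i_t-\bar b^i_t|^2}{\rho^i_t+\nu^i_t}\,\dd t .
\]
By \eqref{eq:pinsker}, used in both directions,
\begin{equation}\label{eq:TV}
 \sup_t\sum_i\E\|\rho^i_t-\nu^i_t\|_\TV^2\le\Ec .
\end{equation}

Write \eqref{eq:verif} for the flow $m^i$ with the drifts $\bar b^i$ and $b^i$, and subtract. Do the same for the flow $\bar m^i$ with the drifts $b^i$ and $\bar b^i$. When we add the two identities, the terms containing $L$ cancel. By \eqref{eq:gap},
\[
 \lambda\Ec\le-\sum_i\E\bigg[\pair{g_T(m^i_T)-g_T(\bar m^i_T)}{\rho^i_T-\nu^i_T}+\int_0^T\pair{f_t(m^i_t)-f_t(\bar m^i_t)}{\rho^i_t-\nu^i_t}\,\dd t\bigg].
\]
We replace $m^i$ by $(A\rho)^i$ on the right-hand side. By \eqref{eq:main3}, \eqref{eq:TV} and the Lipschitz continuity of the couplings, the error is at most $C\|A\|\sqrt{N(\delta+\eps)\Ec}$. Condition \eqref{eq:mono} also holds for $f_t$ and $g_T$, since translations preserve the total variation norm. Hence
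\[
 \lambda\Ec\le(T\gamma_f+\gamma_g)\Ec+C\|A\|\sqrt{N(\delta+\eps)\Ec},
\]
and \eqref{eq:small} gives $\Ec\le C\|A\|^2N(\delta+\eps)$.

\smallskip
We have $m^i-\bar m^i=m^i-(A\rho)^i+(A(\rho-\nu))^i$. From \eqref{eq:main3}, \eqref{eq:TV} and \eqref{eq:stab},
\[
 \sup_t\sum_i\E\|b^i_t-\bar b^i_t\|_\infty^2\le C\sup_t\sum_i\E\|m^i_t-\bar m^i_t\|_{-k}^2\le C\|A\|^4N(\delta+\eps).
\]
Finally, $\bar b^i$ is Lipschitz in space, so that
\[
 |\alpha^i_t-\bar\alpha^i_t|\le|\alpha^i_t-b^i_t(\xi^i_t)|+\|b^i_t-\bar b^i_t\|_\infty+C\int_0^t|\alpha^i_s-\bar\alpha^i_s|\,\dd s .
\]
Gronwall's lemma and \eqref{eq:main2} give \eqref{eq:rate}. This proves Proposition \ref{prop:limit}. \qed

\medskip
For Corollary \ref{cor:univ}, it suffices to check \eqref{eq:mono} with $\gamma\le C'c$, where $C'$ depends only on $(d,k)$. Let $w^i:=\mu^i-\tilde\mu^i$, and recall that $\|A\|=1$.

In case $(c)$, the left-hand side of \eqref{eq:mono} is at least $-K\sum_i\|(Aw)^i\|_{-k}\|w^i\|_\TV\ge-C'K\sum_i\|w^i\|_\TV^2$.

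In case $(b)$, it equals $\sum_{i,j}a_{ij}G_{ij}$, where $G_{ij}:=\iint\kappa\,\dd w^i\dd w^j$. The matrix $G$ is symmetric, positive semidefinite, and has trace at most $K\sum_i\|w^i\|_\TV^2$. The sum is thus at least $-\frac c2\sum_i\|w^i\|_\TV^2$.

In case $(a)$, let $\mu^*$ and $\tilde\mu^*$ be the means of the two families, and set $\mu^\theta:=\tilde\mu+\theta w$. Write $f'(m)$ for the derivative of $m\mapsto f(\cdot,m)$. If $\tilde\mu^1=\dots=\tilde\mu^N$, then $(A\tilde\mu)^i=\tilde\mu^*$, and the left-hand side of \eqref{eq:mono} equals
\[
 N\pair{f(\cdot,\mu^*)-f(\cdot,\tilde\mu^*)}{\mu^*-\tilde\mu^*}+\sum_i\pair{f(\cdot,(A\mu)^i)-f(\cdot,\mu^*)}{w^i}.
\]
The first term is nonnegative. Since $(A\mu)^i-\mu^*=((A-\bar A)w)^i$, the second is at least $-C'K\|A-\bar A\|\sum_i\|w^i\|_\TV^2$. This special case is all that is needed: the proof above uses \eqref{eq:mono} only with $\tilde\mu=(\nu^1_t,\dots,\nu^N_t)$, and here these measures are equal. \qed

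\medskip
We turn to Proposition \ref{prop:expander}. Set $\vartheta:=\|A-\bar A\|\le1$. Then $\|A\|\le2$, and $\sum_ja_{ij}^2=\sum_j(a_{ij}-1/N)^2+1/N$ gives $\delta\le\vartheta^2+1/N$. Moreover $m^i-m=((A-\bar A)(\delta_{\xi^j})_j)^i$, so that $\sum_i\|m^i_t-m_t\|_{-k}^2\le CN\vartheta^2$. By \eqref{eq:stab} and \eqref{eq:pinsker},
\[
 \sup_t\sum_i\E\big[\|b^i_t-b_t\|_\infty^2+\|\rho^i_t-\rho_t\|_\TV^2\big]\le CN\vartheta^2 .
\]
The bound on the controls follows from \eqref{eq:main2}. For the flows, write
\[
 m-\rho=(m-m^i)+\Big(m^i-\sum_ja_{ij}\rho^j\Big)+\sum_ja_{ij}(\rho^j-\rho),
\]
take squared norms, average over $i$, and use \eqref{eq:main3}. \qed

\subsection{Proof of the optimality of the rate}

Write $X^i=(X^{i,1},X^{i,2})$, $\delta_i:=\sum_ja_{ij}^2$ and $M_t:=\sum_ja_{ij}\cos X^{j,2}_t$. Suppose that no player $j\ne i$ controls her second coordinate. Whatever player $i$ does, these coordinates are then independent Brownian motions with uniform initial law. She faces a Markovian control problem in the variables $(X^{i,1},(X^{j,2})_{j\ne i})$, with terminal cost $\kappa M_T\cos X^{i,1}_T$. The Bellman equation is uniformly parabolic, and the derivative of its solution in the controlled variable is bounded by $\kappa$ by the maximum principle. It has a smooth solution, and the optimal feedback is bounded and has zero second component. These feedbacks form a closed-loop Nash equilibrium $\alpha$.

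\smallskip
We have $\E M_t^2=\delta_i/2$ and $\E[M_T|\Fc_0]=e^{-T/2}M_0$. Let player $i$ deviate to the constant drift $\theta M_0\sin X^{i,1}_0$ in the first coordinate. Conditioning on $\Fc_0$ and using $|M_0|\le1$, we find the cost
\[
 \frac{\theta^2T\delta_i}8+\kappa e^{-T}\,\E\Big[M_0\cos\big(X^{i,1}_0+T\theta M_0\sin X^{i,1}_0\big)\Big]\le\Big(C\theta^2-\frac{\kappa Te^{-T}}4\,\theta\Big)\delta_i .
\]
Taking $\theta>0$ small gives $J^i(\alpha)\le-c'\delta_i$, with $c'>0$ depending only on $(T,\kappa)$. On the other hand, $\E[M_T\cos(X^{i,1}_0+W^{i,1}_T)]=0$ by independence. Hence
\[
 J^i(\alpha)\ge-\kappa\,\E\bigg[|M_T|\int_0^T|\alpha^i_t|\,\dd t\bigg]\ge-\kappa\Big(\frac{T\delta_i}2\,\E\int_0^T|\alpha^i_t|^2\dd t\Big)^{1/2}.
\]
The two bounds together prove Proposition \ref{prop:sharp}. \qed

\end{document}
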